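\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Central elements and domination by products]
{Central elements and domination\\ of aspherical manifolds by products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neofytidis proved that certain aspherical circle bundles, whose fundamental groups are not infinite-index presentable by products, receive no map of non-zero degree from a direct product. We deduce this theorem from one cup product computation. The proof uses neither the bundle structure nor the original hypothesis on the center, and so it applies to all closed oriented aspherical manifolds.

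A second short argument then shows that such a manifold is dominated by a product if and only if its fundamental group is virtually a product of two infinite groups.
\end{abstract}

\maketitle

\section{Introduction}

Given two closed oriented manifolds of equal dimension, one says that the first {\em dominates} the second if it maps to it with non-zero degree. A manifold is {\em dominated by products} if it is dominated by some $X_1\times X_2$, where the $X_i$ are closed oriented manifolds of positive dimension. Gromov~\cite[Chapter 5G$_+$]{Gromov} expected that irreducible locally symmetric spaces of non-compact type are not of this kind. Kotschick and L\"oh~\cite{KL} confirmed this by studying the two commuting subgroups that $X_1$ and $X_2$ determine in the fundamental group of the target.

Their obstruction says nothing when that group has infinite center. For aspherical $3$-manifolds this case was settled by Kotschick and Neofytidis~\cite{KN}, and Neofytidis~\cite{Neo} then found a finer obstruction, which applies to circle bundles in all dimensions.

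\subsection{Summary of results}

We give a short proof of the main non-domination theorem of~\cite{Neo}, in a stronger form (Theorem~\ref{thmA}). The proof is contained in Section~\ref{s:A}. The later sections are complements. They determine which aspherical manifolds are dominated by products (Theorem~\ref{thmB}) and recover the characterization of circle bundles given in~\cite{Neo} (Theorem~\ref{thmC}). No result of~\cite{KL,KN,Neo} is assumed.

\subsection{Main theorems}

The first two notions below come from~\cite{KL} and~\cite{Neo} respectively.

\begin{defn}
Let $\Gamma$ be an infinite group, and consider pairs of subgroups $\Gamma_1,\Gamma_2$ which commute element-wise and whose product $\Gamma_1\Gamma_2$ has finite index in $\Gamma$. The group $\Gamma$ is
\begin{itemize}
\item {\em presentable by products} if there is such a pair with both $\Gamma_i$ infinite;
\item {\em infinite-index presentable by products}, or {\em IIPP}, if there is such a pair with both $\Gamma_i$ of infinite index;
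\item {\em reducible} if there is such a pair with both $\Gamma_i$ infinite and $\Gamma_1\cap\Gamma_2=1$.
\end{itemize}
\end{defn}

Each condition implies the one before it. The result that we reprove is the following.

\begin{thm}[Neofytidis {\cite[Theorem B]{Neo}}]\label{t:Neo}
Suppose that $M$ is the total space of a circle bundle with closed oriented aspherical base, and that all finite index subgroups of $\pi_1(M)$ have infinite cyclic center. If $\pi_1(M)$ is not IIPP, then $M$ is not dominated by products.
\end{thm}

Such a total space is aspherical, so this is a special case of our first statement.

\begin{thmx}\label{thmA}
A closed oriented aspherical manifold whose fundamental group is not IIPP is not dominated by products.
\end{thmx}

The proof of Theorem~\ref{t:Neo} in~\cite[Section 4.2]{Neo} has two stages. The first shows that one factor of a dominating product must be a circle, using Schur's theorem on commutator subgroups and the homology classes of Kotschick and L\"oh. The second excludes a circle factor by a Factorization Lemma extending~\cite[Lemma 1]{KN}. This stage uses the Gysin sequence, a pullback bundle, the behavior of Euler classes in finite covers, and the virtual triviality of circle bundles with torsion Euler class~\cite{Bowden}.

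We need neither stage. We keep the observation, made in~\cite[Section 4.2]{Neo} on the basis of~\cite{KL}, that up to finite covers the dominating map factors through a map $M\times T\to M$, where $T$ is a torus representing a central subgroup. Along this map we pull back the trivial relation
\[
u\smile\omega=0,\qquad u\in H^1(M;\Q),\quad \omega\in H^{\dim M}(M;\Q).
\]
It follows that some homomorphism to $\Z$ is non-zero on a central element, and this element generates a virtual direct factor of $\pi_1(M)$.

Both steps have precedents in the study of transformation groups. The cup product computation (Lemma~\ref{l:cup}) is a homotopy version of the fact that a loop of volume-preserving diffeomorphisms with null-homologous orbits has zero flux; see K\c{e}dra, Kotschick and Morita~\cite[Sections 3.1 and 3.2]{KKM}. The splitting (Lemma~\ref{l:split}) is the elementary group theory underlying the theorems of Conner--Raymond~\cite{CR} and Gottlieb~\cite{Gottlieb}.

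The same splitting, combined with the five-term exact sequence, also handles IIPP groups.

\begin{thmx}\label{thmB}
A closed oriented aspherical manifold is dominated by products if and only if its fundamental group is reducible.
\end{thmx}

The ``if'' part is~\cite[Theorem A]{Neo}. The ``only if'' part was known under non-positive curvature~\cite[Theorem 4.1]{KL}, in dimension three~\cite{KN}, and for geometric $4$-manifolds and certain bundles~\cite{KL,Neo}. To our knowledge it is new in general.

Theorem~\ref{thmA} alone gives a quick proof of the other main result of~\cite{Neo} on circle bundles.

\begin{thmx}[Neofytidis {\cite[Theorem C]{Neo}}]\label{thmC}
Suppose that the closed oriented manifold $M$ is a circle bundle with closed aspherical base $B$, and that $\pi_1(B)$ is infinite and not presentable by products. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $M$ is dominated by products;
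\item[(2)] some finite cover of $M$ has the form $S^1\times B'$, with $B'$ a finite cover of $B$;
\item[(3)] $\pi_1(M)$ is reducible;
\item[(4)] $\pi_1(M)$ is IIPP.
\end{itemize}
\end{thmx}

\subsection{Examples and applications}

By Theorem~\ref{thmB}, one no longer has to decide whether a group is IIPP in order to rule out domination by products. For example:

\begin{cor}\label{c:nil}
A closed nilmanifold whose fundamental group has infinite cyclic center is not dominated by products.
\end{cor}

This covers the nilmanifolds with geometry $Nil^3$ or $Nil^4$ and the $5$-dimensional Heisenberg manifold, which are treated by separate arguments in~\cite{KN,Neo}. It also covers the Heisenberg manifolds of all higher dimensions.

\section{Background and preliminaries}

Unless stated otherwise, manifolds are closed, oriented and connected, and (co)homology has rational coefficients.

\subsection{Aspherical manifolds and degrees}

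We use the following standard facts.
\begin{itemize}
\item If $M$ is aspherical and $X$ has the homotopy type of a connected CW complex, then every homomorphism $\pi_1(X)\to\pi_1(M)$ is induced by a map, unique up to homotopy.
\item If $M$ is aspherical of dimension $n$, then $\pi_1(M)$ is torsion-free. Each subgroup $K$ has a covering of $M$ as classifying space. Thus $H_k(K)=0$ for $k>n$, and also for $k=n$ when $K$ has infinite index.
\item A map of non-zero degree is surjective in rational homology, and its image on fundamental groups has finite index.
\end{itemize}

Given a map $f\colon X_1\times X_2\to M$ of non-zero degree, with $\dim X_i>0$, we write $f_i\colon X_i\to M$ for its restrictions to the two slices through a base point, and set
\[
\Gamma=\pi_1(M),\qquad \Gamma_i=(f_i)_*\pi_1(X_i).
\]
The groups $\Gamma_i$ are finitely generated and commute element-wise, and $\Gamma_1\Gamma_2$ has finite index in $\Gamma$.

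\subsection{Splitting off a central element}

\begin{lem}\label{l:split}
Let $z$ be a central element of a group $G$, and $u\colon G\to\Z$ a homomorphism with $u(z)\neq0$. Then $\ker u\times\langle z\rangle$ is a subgroup of finite index in $G$.
\end{lem}
\begin{proof}
The two subgroups commute, intersect trivially, and generate $u^{-1}(u(z)\Z)$.
\end{proof}

\section{Fundamental groups not IIPP (proof of Theorem \ref{thmA})}\label{s:A}

Let $M$ be an aspherical $n$-manifold with fundamental group $\Gamma$, and let $\omega$ generate $H^n(M)$. A finitely generated central subgroup $Z\subset\Gamma$ is free Abelian, so it is the fundamental group of a torus $T$. Multiplication $\Gamma\times Z\to\Gamma$ is a homomorphism, and is therefore induced by a map
\[
\mu_Z\colon M\times T\longrightarrow M,
\]
whose restriction to $M$ is homotopic to the identity.

\begin{lem}\label{l:cup}
If every homomorphism $\Gamma\to\Z$ vanishes on $Z$, then $\mu_Z^*\omega=\omega\times1$.
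\end{lem}
\begin{proof}
This is clear if $Z$ is trivial. Let $Z$ have rank one, and let $s$ generate $H^1(S^1)$. By the K\"unneth formula,
\[
\mu_Z^*\omega=\omega\times1+\eta\times s\qquad\text{for some }\eta\in H^{n-1}(M).
\]
Every $u\in H^1(M)=\mathrm{Hom}(\Gamma,\Z)\otimes\Q$ vanishes on $Z$, so $\mu_Z^*u=u\times1$. Since $H^{n+1}(M)=0$, we get
\[
0=\mu_Z^*(u\smile\omega)=(u\times 1)\smile(\omega\times1+\eta\times s)=(u\smile\eta)\times s.
\]
Thus $u\smile\eta=0$ for all $u\in H^1(M)$, and $\eta=0$ by Poincar\'e duality.

For higher rank, write $Z=Z'\times Z''$ with both factors of smaller rank. Then $\mu_Z$ is homotopic to $\mu_{Z''}\circ(\mu_{Z'}\times\mathrm{id})$, and the claim follows by induction.
\end{proof}

\begin{prop}\label{p:finite}
Let $f\colon X_1\times X_2\to M$ have non-zero degree, where $\dim X_i>0$. If one of the $\Gamma_i$ has finite index in $\Gamma$, then $\Gamma$ is reducible.
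\end{prop}
\begin{proof}
Say $\Gamma_1$ has finite index. Replace $M$ and $X_2$ by their finite covers corresponding to $\Gamma_1$ and $(f_2)_*^{-1}(\Gamma_1)$, and replace $f$ by its lift, which again has non-zero degree. Now $\Gamma_1=\Gamma$, so $Z:=\Gamma_2$ is a finitely generated central subgroup. Let $g\colon X_2\to T$ induce $(f_2)_*\colon\pi_1(X_2)\to Z$. Then
\[
f\simeq\mu_Z\circ(f_1\times g),
\]
because the two maps agree on fundamental groups.

If every homomorphism $\Gamma\to\Z$ vanished on $Z$, then Lemma~\ref{l:cup} would give $f^*\omega=f_1^*\omega\times1$. This class is zero because $\dim X_1<n$, whereas $\deg(f)\neq0$. So there are $u\colon\Gamma\to\Z$ and $z\in Z$ with $u(z)\neq0$, and $\ker u\times\langle z\rangle$ has finite index in $\Gamma$ by Lemma~\ref{l:split}. Finally, $\Gamma\not\cong\Z$ since $n\geq2$. Hence $\ker u$ is non-trivial, and therefore infinite.
\end{proof}

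\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that $M$ is dominated by $X_1\times X_2$. If both $\Gamma_i$ have infinite index, then $\Gamma$ is IIPP by definition. Otherwise $\Gamma$ is reducible by Proposition~\ref{p:finite}, and so again IIPP.
\end{proof}

In particular, Theorem~\ref{t:Neo} is proved.

\section{Domination and reducibility (proof of Theorem \ref{thmB})}

Let $f\colon X_1\times X_2\to M$ be a map of non-zero degree to an aspherical $n$-manifold, with $\dim X_i>0$. After lifting $f$ to a finite cover of $M$, we assume that $\Gamma=\Gamma_1\Gamma_2$. Then $A:=\Gamma_1\cap\Gamma_2$ is central in $\Gamma$. It is torsion-free, and its rank $\dim_\Q(A\otimes\Q)$ is at most $n$, because $H_{n+1}(\Z^{n+1})\neq0$.

\begin{lem}\label{l:five}
For every non-trivial $z\in A$ there are $i\in\{1,2\}$ and a homomorphism $u\colon\Gamma_i\to\Z$ with $u(z)\neq0$.
\end{lem}
\begin{proof}
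Consider the central extension
\[
1\longrightarrow A\longrightarrow\Gamma_1\times\Gamma_2\stackrel{\varphi}{\longrightarrow}\Gamma\longrightarrow1,
\]
where $a\in A$ maps to $(a,a^{-1})$ and $\varphi$ is multiplication. Its five-term exact sequence~\cite[Section VII.6]{Brown} contains the segment
\[
H_2(\Gamma_1\times\Gamma_2)\stackrel{\varphi_*}{\longrightarrow}H_2(\Gamma)\longrightarrow A\otimes\Q\longrightarrow H_1(\Gamma_1)\oplus H_1(\Gamma_2).
\]
Up to homotopy, $f$ factors through $B\varphi\colon B\Gamma_1\times B\Gamma_2\to B\Gamma\simeq M$. Since $f$ is surjective on $H_2$, so is $\varphi$. Hence the last arrow is injective, and $z$ is non-zero in $H_1(\Gamma_i)$ for some $i$. As $\Gamma_i$ is finitely generated, this gives $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $f$ be as above. By Proposition~\ref{p:finite}, we may assume that both $\Gamma_i$ have infinite index. Among all pairs of subgroups $K_i\subset\Gamma_i$ such that $K_1K_2$ has finite index in $\Gamma$, choose one for which the rank of $K_1\cap K_2\subset A$ is smallest.

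Suppose that $K_1\cap K_2$ contains some $z\neq1$. Take $u$ from Lemma~\ref{l:five}, say with $i=1$, and put $K_1'=K_1\cap\ker u$. By Lemma~\ref{l:split}, $K_1'\langle z\rangle$ has finite index in $K_1$. Hence $K_1'K_2=K_1'\langle z\rangle K_2$ has finite index in $\Gamma$. But $K_1'\cap K_2$ is the kernel of a non-zero homomorphism $K_1\cap K_2\to\Z$, so its rank is smaller, a contradiction.

Thus $K_1\cap K_2=1$. Both $K_i$ are infinite, since otherwise one of the $\Gamma_i$ would have finite index. So $\Gamma$ is reducible.

For the converse we recall the argument of~\cite[Section 3]{Neo}. Suppose that a finite cover $\overline M$ has fundamental group $K_1\times K_2$, with both $K_i$ infinite. By the K\"unneth formula, $H_k(K_1)$ and $H_{n-k}(K_2)$ are both non-zero for some $k$. Since the $K_i$ have infinite index, $0<k<n$. By Thom's theorem~\cite{Thom}, the rational homology of a CW complex is spanned by images of fundamental classes of manifolds. So there are maps $g_i\colon X_i\to BK_i$ from manifolds of dimensions $k$ and $n-k$ with $(g_i)_*[X_i]\neq0$. Then $g_1\times g_2\colon X_1\times X_2\to BK_1\times BK_2\simeq\overline M$ has non-zero degree, and so does its composition with the covering $\overline M\to M$.
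\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nil}]
The fundamental group $\Gamma$ is torsion-free and nilpotent, so roots in $\Gamma$ are unique. Let $c$ be central in a finite index subgroup. For each $\gamma\in\Gamma$ we have $(c\gamma c^{-1})^k=\gamma^k$ for some $k\geq1$, and so $c$ is central in $\Gamma$. Thus every finite index subgroup has cyclic center. On the other hand, the center of a product of two non-trivial torsion-free nilpotent groups contains $\Z^2$. Hence $\Gamma$ is not reducible, and Theorem~\ref{thmB} applies.
\end{proof}

\section{Circle bundles (proof of Theorem \ref{thmC})}

The implications $(2)\Rightarrow(1)$ and $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate, and $(1)\Rightarrow(4)$ is Theorem~\ref{thmA}. It remains to prove $(4)\Rightarrow(2)$, for which we adapt the treatment of group extensions in~\cite[Section 3]{KL} and~\cite[Section 4.3]{Neo}.

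Since $B$ is aspherical, the kernel $F$ of $\pi_1(M)\to\pi_1(B)$ is infinite cyclic. Let $\Delta_1,\Delta_2\subset\pi_1(M)$ be commuting subgroups of infinite index whose product has finite index. Both are infinite. As $\pi_1(B)$ is torsion-free and not presentable by products, one of them, say $\Delta_2$, lies in $F$. If $\Delta_1\cap F$ were non-trivial, then $\Delta_1\cap\Delta_2$ would have finite index in $\Delta_2$, and $\Delta_1$ would have finite index in $\pi_1(M)$. So $\Delta_1$ maps isomorphically onto a finite index subgroup of $\pi_1(B)$.

Let $B'\to B$ be the corresponding cover and $M'\to B'$ the pullback bundle. Then $M'$ is a finite cover of $M$ with fundamental group $F\rtimes\Delta_1$. The action of $\Delta_1$ on $F\cong\Z$ is trivial, because it fixes $\Delta_2\neq1$ element-wise. Thus the bundle $M'\to B'$ is orientable, and we may regard it as a principal $S^1$-bundle. By asphericity, the splitting $\pi_1(B')\cong\Delta_1\subset\pi_1(M')$ is induced by a section up to homotopy, and the homotopy lifting property turns this into a section. Therefore $M'\cong S^1\times B'$. \qed

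\begin{thebibliography}{99}

\bibitem{Bowden}
J. Bowden, {\em The topology of symplectic circle bundles}, Trans. Amer. Math. Soc. {\bf 361} (2009), 5457--5468.

\bibitem{Brown}
K. S. Brown, {\sl Cohomology of Groups}, Graduate Texts in Mathematics {\bf 87}, Springer, 1982.

\bibitem{CR}
P. E. Conner and F. Raymond, {\em Injective operations of the toral groups}, Topology {\bf 10} (1971), 283--296.

\bibitem{Gottlieb}
D. H. Gottlieb, {\em Splitting off tori and the evaluation subgroup of the fundamental group}, Israel J. Math. {\bf 66} (1989), 216--222.

\bibitem{Gromov}
M. Gromov, {\sl Metric Structures for Riemannian and Non-Riemannian Spaces}, Progress in Mathematics {\bf 152}, Birkh\"auser, 1999.

\bibitem{KKM}
J. K\c{e}dra, D. Kotschick and S. Morita, {\em Crossed flux homomorphisms and vanishing theorems for flux groups}, Geom. Funct. Anal. {\bf 16} (2006), 1246--1273; arXiv:math/0503230.

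\bibitem{KL}
D. Kotschick and C. L\"oh, {\em Fundamental classes not representable by products}, J. London Math. Soc. {\bf 79} (2009), 545--561; arXiv:0806.4540.

\bibitem{KN}
D. Kotschick and C. Neofytidis, {\em On three-manifolds dominated by circle bundles}, Math. Z. {\bf 274} (2013), 21--32; arXiv:1202.6302.

\bibitem{Neo}
C. Neofytidis, {\em Fundamental groups of aspherical manifolds and maps of non-zero degree}, Groups Geom. Dyn. {\bf 12} (2018), 637--677; arXiv:1507.07778.

\bibitem{Thom}
R. Thom, {\em Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. {\bf 28} (1954), 17--86.

\end{thebibliography}

\end{document}
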